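\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\red}[1]{\mathrel{\searrow_{#1}}}
\newcommand{\sm}{\smallsetminus}

\title{On cores of finite-paths spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M. Kukie{\l}a's theorem that bounded-paths spaces and countable finite-paths spaces have cores as strong deformation retracts and are classified up to homotopy by these cores. The core and the deformation are constructed together, by one induction on paths, and no infinite concatenation of homotopies is needed. The argument applies to finite-paths spaces of any cardinality. It also yields Kukie{\l}a's statements on dismantlability and on the component of the identity map, with or without base points.
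\end{abstract}

\section{Introduction}

A topological space whose open sets are closed under arbitrary intersections is called an Alexandroff space. Such spaces go back to \cite{alexandroff}, and the $T_0$ ones are the same thing as posets. Stong \cite{stong} determined the homotopy types of the finite ones: successive deletion of beat points deforms a finite $T_0$ space onto its \textit{core}, and the homeomorphism type of the core is a complete homotopy invariant.

For infinite spaces the deletions need not lead to a core. Li and Milner \cite{li-milner} obtained cores for chain-complete posets without infinite antichains, and Barmak and Galotto \cite{barmak-galotto} recently studied a substitute based on weak equivalences. The work closest to ours is that of Kukie{\l}a \cite{kukiela}, who considered spaces whose comparability graph has no infinite path (fp-spaces) or has paths of bounded length only (bp-spaces). He proved that an fp-space can be dismantled to a core, in countably many steps if it is countable and in finitely many if it is a bp-space (Theorem 5.14 there). He also proved that the identity of such a core is a connected component of the space of self-maps (Theorem 5.16). It follows that Stong's classification holds for bp-spaces and countable fp-spaces (Corollary 5.17).

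In \cite{kukiela} the deformation onto the core is obtained in three stages. A transfinite sequence of retractions is defined. It is then shown to stop, by separate arguments for fp-spaces and bp-spaces. Finally, its index set is embedded in the unit interval and the homotopies are concatenated, with a check of continuity at limit ordinals (Theorems 4.14 and 4.18 there). The last stage requires countability.

We replace all three stages by the following recursion. To clear a connected set $D$ of beat points, freeze one point $v\in D$ and clear the components of $D\sm\{v\}$, all at the same time. If $v$ is now a beat point, delete it and clear those components once more. The recursion is well founded because there are no infinite paths, and each step concatenates at most three homotopies. Countability plays no part, so we also get a positive answer to the first half of Question 3 of \cite{kukiela}. For the theorem on the identity map we keep Kukie{\l}a's finite test sets. His direct verification that a certain neighbourhood is closed becomes unnecessary, since a single lemma describes that neighbourhood both by open and by closed conditions.

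Induction by deleting vertices and passing to components is a standard tool for graphs without infinite paths. It is due to Schmidt \cite{schmidt} (see \cite{twins} for an account in English), and we use a one-vertex form of it. Lemma \ref{lem:stong} is Stong's argument, applied to a subset. We believe that Kukie{\l}a's later doctoral thesis also treats fp-spaces, and it may contain the uncountable case. We have not been able to consult it, so we claim no priority for that statement.

Section \ref{sec:prelim} fixes the terminology, Section \ref{sec:reductions} describes three elementary ways of building deformations, and Section \ref{sec:cores} contains the main theorems. No result of the articles mentioned above is assumed. Numbered references to \cite{kukiela} follow its arXiv version of January 2009.

\section{Preliminaries}\label{sec:prelim}

All Alexandroff spaces are $T_0$ and are regarded as posets. The open sets are the down-sets, and the continuous maps are the order-preserving ones. We write $x\sim y$ if $x$ and $y$ are comparable. The set $x{\downarrow}=\{y:y\leq x\}$ is open and the set $x{\uparrow}=\{y:y\geq x\}$ is closed. A \textit{lower cover} of $x$ is a maximal element of $x{\downarrow}\sm\{x\}$, and \textit{upper covers} are defined dually. We put $I=[0,1]$.

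An \textit{s-path} is a finite or infinite sequence of distinct points in which consecutive terms are comparable. Two points of a subspace lie in the same connected component of it exactly when some s-path in that subspace joins them. A space is an \textit{fp-space} if it has no infinite s-path, and a \textit{bp-space} if the number of terms of its s-paths is bounded. Subspaces of fp-spaces are fp-spaces. Chains in an fp-space are finite, so each element of a subset lies below a maximal and above a minimal element of that subset.

To handle base points we work with pairs $(X,P)$, where $P\subseteq X$; the cases considered in \cite{kukiela} are $P=\emptyset$ and $P=\{p\}$. Let $C_P(X,X)$ be the space of continuous self-maps of $X$ fixing every point of $P$, with the compact-open topology. We need only two standard properties of this topology: the evaluations $f\mapsto f(x)$ are continuous, and a homotopy relative to $P$ defines a path in $C_P(X,X)$.

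\begin{lemma}\label{lem:cont}
Let $X$ be an Alexandroff space. A map $H:X\times I\to X$ is continuous if $H(\cdot,t)$ is order-preserving for every $t$ and $H(x,\cdot)$ is continuous for every $x$.
\end{lemma}
\begin{proof}
If $U$ is open and $H(x,t)\in U$, then $x{\downarrow}\times\{s:H(x,s)\in U\}$ is an open neighbourhood of $(x,t)$ that $H$ maps into $U$.
\end{proof}

\begin{definition}
A point $v\in X$ is a \textit{beat point} of $X$ if $v{\uparrow}\sm\{v\}$ has a least element or $v{\downarrow}\sm\{v\}$ has a greatest element. A retraction $r$ of $X$ onto a subspace is \textit{comparative} if $r(x)\sim x$ for all $x$. The pair $(X,P)$ is a \textit{$\CC$-core} if $\id_X$ is the only comparative retraction of $X$ fixing every point of $P$.
\end{definition}

\begin{definition}[cf. Definition 5.9 of \cite{kukiela}]
Let $\gamma$ be an ordinal. A space $X$ is \textit{$\CC$-dismantlable to $Y$ in $\gamma$ steps} if there are subspaces $X_\alpha$ ($\alpha\leq\gamma$) and comparative retractions $r_\alpha:X_\alpha\to X_{\alpha+1}$ ($\alpha<\gamma$) such that:
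\begin{enumerate}
\item $X_0=X$, $X_\gamma=Y$ and $X_\lambda=\bigcap_{\alpha<\lambda}X_\alpha$ for limit ordinals $\lambda\leq\gamma$;
\item the composites $R_\alpha:X\to X_\alpha$ exist for all $\alpha\leq\gamma$. Here $R_0=\id_X$, $R_{\alpha+1}=r_\alpha\circ R_\alpha$, and for a limit $\lambda$ the sequence $(R_\alpha(x))_{\alpha<\lambda}$ is required to be eventually constant, with final value $R_\lambda(x)$.
\end{enumerate}
\end{definition}

As observed in \cite{kukiela}, condition 2 is automatic in an fp-space. Indeed, whenever $R_{\alpha+1}(x)\neq R_\alpha(x)$, the new value is comparable to the old one, and the old one lies outside $X_{\alpha+1}$ and so never recurs. Infinitely many changes would therefore produce an infinite s-path. From now on we check condition 1 only.

\section{Reductions}\label{sec:reductions}

\begin{definition}
For an fp-space $Z$ we write $Z\red{\gamma}Y$ if $Y$ is a strong deformation retract of $Z$ and $Z$ is $\CC$-dismantlable to $Y$ in $\gamma$ steps.
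\end{definition}

Identity steps are allowed, so $\gamma$ may always be increased. Note that the deformation and all the retractions fix $Y$ pointwise.

\begin{lemma}\label{lem:moves}
Let $Z$ be an fp-space.
\begin{enumerate}
\item If $v$ is a beat point of $Z$, then $Z\red{1}Z\sm\{v\}$.
\item If $Z\red{\gamma}Y$ and $Y\red{\delta}W$, then $Z\red{\gamma+\delta}W$.
\item Suppose $Z=\bigcup_i Z_i$, where $Z_i\cap Z_j=B$ for $i\neq j$, and any two comparable points of $Z$ lie in a common $Z_i$. If $Z_i\red{\gamma}Y_i\supseteq B$ for all $i$, then $Z\red{\gamma}\bigcup_i Y_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $w$ be the least point strictly above $v$, or the greatest point strictly below $v$. The map $r$ sending $v$ to $w$ and fixing all other points is a comparative retraction. Put $H(\cdot,0)=\id_Z$ and $H(\cdot,1)=r$, and for $0<t<1$ let $H(\cdot,t)$ be the smaller of these two maps. By Lemma \ref{lem:cont}, $H$ is a strong deformation onto $Z\sm\{v\}$.

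2. Concatenate the two deformations, and likewise the two dismantlings.

3. The given deformations and retractions all fix $B$, so we may perform them simultaneously. Order-preservation can be checked on each $Z_i$ separately, so the combined deformation is continuous by Lemma \ref{lem:cont}. Let $Z_{i,\alpha}$ be the $\alpha$-th stage in the dismantling of $Z_i$. The union $Z^\alpha=\bigcup_i Z_{i,\alpha}$ meets $Z_i$ exactly in $Z_{i,\alpha}$. Hence the combined $\alpha$-th map is a comparative retraction $Z^\alpha\to Z^{\alpha+1}$, and $Z^\lambda=\bigcap_{\alpha<\lambda}Z^\alpha$ for limit $\lambda$.
\end{proof}

The next definition is our induction hypothesis. It refers to all subspaces $Z$ so that it can be used twice in succession.

\begin{definition}
A subset $D$ of an fp-space $X$ is \textit{$\gamma$-good} if for every $Z\subseteq X$ there is a $Y\supseteq Z\sm D$ such that $Z\red{\gamma}Y$ and no beat point of $Y$ lies in $D$.
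\end{definition}

\begin{lemma}\label{lem:good}
Let $D$ be a subset of an fp-space $X$.
\begin{enumerate}
\item If every component of $D$ is $\gamma$-good, then $D$ is $\gamma$-good.
\item If $v\in D$ and $D\sm\{v\}$ is $\gamma$-good, then $D$ is $(\gamma+1+\gamma)$-good.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $Z\subseteq X$ and put $B=Z\sm D$.

1. If $D=\emptyset$, take $Y=Z$. Otherwise let $D_i$ be the components of $D$ and put $Z_i=B\cup(Z\cap D_i)$. Choose $Z_i\red{\gamma}Y_i\supseteq B$ with no beat point of $Y_i$ in $D_i$. Points of different components are incomparable, so Lemma \ref{lem:moves}(3) gives $Z\red{\gamma}Y=\bigcup_iY_i$. A point of $Y\cap D_i$ is comparable to the same points in $Y$ as in $Y_i$, so it is not a beat point of $Y$.

2. Choose $Z\red{\gamma}Y\supseteq B$ with no beat point of $Y$ in $D\sm\{v\}$. If $v$ is not a beat point of $Y$, we are done. If it is, apply the hypothesis again, this time to $Y\sm\{v\}$. We get
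\[Z\red{\gamma}Y\red{1}Y\sm\{v\}\red{\gamma}W\supseteq B,\]
with no beat point of $W$ in $D\sm\{v\}$. As $v\notin W$, there is none in $D$.
\end{proof}

\section{Cores}\label{sec:cores}

Throughout this section $X$ is an fp-space and $P\subseteq X$. We begin by relating $\CC$-cores to beat points.

\begin{definition}[cf. the proof of Theorem 5.16 of \cite{kukiela}]
A set $A\subseteq X$ is \textit{saturated} if, for every $y\in A\sm P$, it contains two distinct lower covers of $y$ unless $y$ is minimal in $X$, and two distinct upper covers of $y$ unless $y$ is maximal in $X$.
\end{definition}

\begin{lemma}[cf. \cite{stong}]\label{lem:stong}
Let $A$ be saturated and $f\in C_P(X,X)$. If $f(y)\sim y$ for all $y\in A$, then $f(y)=y$ for all $y\in A$.
\end{lemma}
\begin{proof}
Suppose $f(y)<y$ for some $y\in A$, and take a minimal such $y$. Then $y\notin P$ and $y$ is not minimal in $X$, so it has lower covers $a\neq b$ in $A$. Since $f(a)\sim a$, the choice of $y$ gives $a\leq f(a)\leq f(y)<y$, whence $a=f(y)$. In the same way $b=f(y)$, a contradiction. The case $f(y)>y$ is dual.
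\end{proof}

\begin{corollary}\label{cor:core}
The following are equivalent: $(X,P)$ is a $\CC$-core; every beat point of $X$ lies in $P$; the set $X$ is saturated.
\end{corollary}
\begin{proof}
The first condition implies the second by Lemma \ref{lem:moves}(1). The second implies the third, because a nonempty subset of $X$ without a greatest element has at least two maximal elements, and dually. The third implies the first by Lemma \ref{lem:stong}.
\end{proof}

We can now prove the existence of cores.

\begin{theorem}\label{thm:existence}
For every fp-space $X$ and every $P\subseteq X$ there is a $\CC$-core $(X^C,P)$ such that $X^C$ is a strong deformation retract of $X$ and $X$ is $\CC$-dismantlable to $X^C$. The number of steps can be taken countable if $X$ is countable, and finite if $X$ is a bp-space.
\end{theorem}
\begin{proof}
For an s-path $s=(v_1,\ldots,v_k)$ in $X\sm P$, $k\geq 1$, let $D_s$ be the component of $v_k$ in $X\sm(P\cup\{v_1,\ldots,v_{k-1}\})$. Since $D_s$ is connected, each component of $D_s\sm\{v_k\}$ contains a point $v\sim v_k$. That component is then $D_{sv}$, where $sv$ denotes the s-path $(v_1,\ldots,v_k,v)$.

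An s-path cannot be prolonged indefinitely, so we may use Noetherian induction, passing from the one-point extensions $sv$ in $X\sm P$ to $s$. Define
\[\delta_s=\sup_v\gamma_{sv},\qquad \gamma_s=\delta_s+1+\delta_s,\]
where $\sup\emptyset=0$. If every $D_{sv}$ is $\gamma_{sv}$-good, then by the two parts of Lemma \ref{lem:good} the set $D_s\sm\{v_k\}$ is $\delta_s$-good and $D_s$ is $\gamma_s$-good. So $D_s$ is $\gamma_s$-good for every $s$.

The components of $X\sm P$ are the sets $D_{(v)}$, hence $X\sm P$ is $\gamma$-good for $\gamma=\sup_v\gamma_{(v)}$. Taking $Z=X$ we obtain $X\red{\gamma}X^C\supseteq P$, with all beat points of $X^C$ in $P$. By Corollary \ref{cor:core}, $(X^C,P)$ is a $\CC$-core.

If $X$ is countable, all the suprema are over countable sets, so each $\gamma_s$ is countable and so is $\gamma$. If s-paths have at most $n$ terms, downward induction on $k$ gives $\gamma_s\leq 2^{n-k+1}-1$, so $\gamma\leq 2^n-1$.
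\end{proof}

The second theorem says that a core cannot be deformed any further.

\begin{theorem}\label{thm:rigid}
If $X$ is an fp-space and $(X,P)$ is a $\CC$-core, then $\{\id_X\}$ is a connected component of $C_P(X,X)$.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:core}, $X$ is saturated. For each $y\in X\sm P$ choose covers of $y$, at most four, that witness this, and draw an arrow from $y$ to each of them. Fix $x\in X$ and let $A$ consist of $x$ and all points that can be reached from it along arrows. Then $A$ is saturated. The s-paths that start at $x$ and follow the arrows form a finitely branching tree with no infinite branch. By K\"onig's lemma this tree is finite, and hence so is $A$.

By Lemma \ref{lem:stong}, in $C_P(X,X)$ we have
\[\bigcap_{y\in A}\{f:f(y)\leq y\}\;=\;\{f:f|_A=\id_A\}\;=\;\bigcap_{y\in A}\{f:f(y)\geq y\}.\]
The set on the left is open and the set on the right is closed. Thus the middle set contains the component of $\id_X$, and every map in that component fixes $x$. Since $x$ was arbitrary, the component is $\{\id_X\}$.
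\end{proof}

The classification follows by Stong's reasoning.

\begin{corollary}\label{cor:classification}
Let $X,Y$ be fp-spaces, and let $X^C,Y^C$ be $\CC$-cores that are strong deformation retracts of them; these exist by Theorem \ref{thm:existence}. Then $X$ and $Y$ are homotopy equivalent if and only if $X^C$ and $Y^C$ are homeomorphic. The same holds for spaces with base points.
\end{corollary}
\begin{proof}
Each space is homotopy equivalent to its core, so it suffices to show that mutually inverse homotopy equivalences $f:X^C\to Y^C$ and $g:Y^C\to X^C$ are homeomorphisms. The maps $g\circ f$ and $f\circ g$ are joined by paths to the identities, so they equal the identities by Theorem \ref{thm:rigid}. In the pointed case take $P$ to be the base point of the space in question; all the maps and homotopies then preserve base points.
\end{proof}

\begin{remark}
In the proof of Theorem \ref{thm:rigid} the absence of infinite s-paths serves only to place each point in a finite saturated set, and for finite $A$ Lemma \ref{lem:stong} holds in any Alexandroff space. The proof therefore also covers the spaces called \textit{locally a core} in the journal version of \cite{kukiela}; see \cite{chocano} for the definition and for applications.
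\end{remark}

\begin{remark}
For bp-spaces, Theorem 5.14 of \cite{kukiela} asserts only that finitely many steps suffice. Its proof gives a bound linear in $n$, whereas ours gives $2^n-1$. We have not addressed the second half of Question 3 of \cite{kukiela}, which concerns dismantlings of arbitrary Alexandroff spaces.
\end{remark}

\end{document}
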